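\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm,bottom=3.5cm,left=3.6cm,right=3.6cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\title{Thin forest posets and Koszul duality: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}

\tikzset{Vertex/.style={circle,draw,inner sep=1pt,font=\scriptsize}}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Qca}{\mathcal{Q}}
\newcommand{\Fca}{\mathcal{F}}
\newcommand{\As}{\mathsf{As}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Gen}{\mathfrak{G}}
\newcommand{\GenDual}{\bar{\mathfrak{G}}}
\newcommand{\Rel}{\mathfrak{R}}
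\newcommand{\Sfr}{\mathfrak{s}}
\newcommand{\Tfr}{\mathfrak{t}}
\newcommand{\Op}{{\star}}
\newcommand{\OpDual}{\bar{\star}}
\newcommand{\Ord}{\preccurlyeq}
\newcommand{\Min}{\uparrow}

\begin{document}

\begin{abstract}
    Giraudo attached a nonsymmetric operad $\As(\Qca)$ to each finite
    poset $\Qca$ and proved that, for a thin forest poset, an explicit
    map identifies $\As(\Qca^\perp)$ with the Koszul dual of
    $\As(\Qca)$, where $\Qca^\perp$ is the dual poset. We give a short
    proof of this theorem. The coefficients of the map count the
    elements common to a chain and an antichain. As a consequence, they
    are multiplicative with respect to minima, and this makes the
    defining relations of the two operads orthogonal. The proof needs
    no explicit presentation of the Koszul dual, no intermediate basis,
    and no induction.
\end{abstract}

\maketitle

\tableofcontents

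\section*{Introduction}
Koszul duality, brought to operads by Ginzburg and
Kapranov~\cite{GK94} (see also~\cite{LV12}), replaces the space of
relations of a binary and quadratic operad by its annihilator. When a
family of operads is indexed by combinatorial objects, one may hope to
read this duality on the objects themselves.
\medskip

The operads $\As(\Qca)$ of Giraudo~\cite{Gir16} are an instance of this.
They have one associative generator for each element of a poset $\Qca$,
and two comparable generators compose as their minimum does with itself.
The main result of that work~\cite[Theorem~4.2.2]{Gir16} concerns the
\emph{thin forest posets}, which carry an involution $^\perp$. It states
that, for these posets, an explicit map is an isomorphism from
$\As(\Qca^\perp)$ to the Koszul dual $\As(\Qca)^!$.
\medskip

The original proof goes through three presentations of $\As(\Qca)^!$.
The first comes from solving the linear system that defines the
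annihilator. Two successive changes of basis produce the other two. Each
change is justified by expanding relations and comparing dimensions, and
the last comparison rests on an enumeration of intervals, obtained from
a recursive description of $^\perp$. The theorem is presented again,
also by means of an alternative basis, in~\cite{Gir17}. We know of no
other proof.
\medskip

The purpose of this paper is to prove the same theorem, for the same
map, without computing the annihilator at all. The coefficient $m(b, c)$
of the map is the number of elements lying below $b$ in $\Qca^\perp$ and
below $c$ in $\Qca$. Since a chain and an antichain share at most one
element, we have
\begin{equation*}
    m(b, c) \, m(b', c') = m\bigl(\min(b, b'), \min(c, c')\bigr)
\end{equation*}
for $b$, $b'$ comparable in $\Qca^\perp$ and $c$, $c'$ comparable in
$\Qca$. Each defining relation is a difference of two trees having the
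same minimum. The pairing of a relation of $\As(\Qca^\perp)$ with a
relation of $\As(\Qca)$ is therefore the difference of two equal
numbers, and a count of relations ends the proof. This argument replaces
Propositions~3.3.1 to~3.3.3 and Lemmas~4.1.1, 4.1.2, and~4.2.1
of~\cite{Gir16}.
\medskip

The definitions, the statement, and the map are Giraudo's, as is the
plan of proving an inclusion and then comparing dimensions. Our two
preliminary lemmas are essentially known, and we prove them so that
nothing is assumed from~\cite{Gir16}. Our contribution is the identity
above and its use to obtain orthogonality directly.
\medskip

Section~\ref{sec:definitions} holds the definitions and the two
preliminary lemmas. Section~\ref{sec:duality} establishes the identity
(Lemma~\ref{lem:product}) and deduces the isomorphism
(Theorem~\ref{thm:main}).
\bigskip

{\it Notations and general conventions.}
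The ground field $\K$ is arbitrary. Posets are finite and operads are
nonsymmetric. We write $[n]$ for $\{1, \dots, n\}$ and $\# S$ for the
number of elements of a set $S$. The symbol $<$ always refers to the
usual order on integers.
\medskip

\section{Elementary definitions and lemmas} \label{sec:definitions}
We recall from~\cite{Gir16} the objects appearing in the theorem. We
also describe thin forest posets in terms of subsets and count the
relations of $\As(\Qca)$.

\subsection{Thin forest posets}

\subsubsection{Description and duality}
Let $\Qca$ be a poset, with order $\Ord_\Qca$ and strict order
$\prec_\Qca$. The smaller of two comparable elements $a$ and $b$ is
written $a \Min_\Qca b$, and we set
\begin{equation}
    I_\Qca(a) := \{x \in \Qca : x \Ord_\Qca a\}.
\end{equation}
The poset $\Qca$ is a \emph{forest poset} if every $I_\Qca(a)$ is a
chain. We then view its Hasse diagram as a forest rooted at the minimal
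elements, and call \emph{siblings} two roots or two children of the same
element. A forest poset is \emph{thin} if none of its induced subposets
is the disjoint union of two chains of two elements.
\medskip

A \emph{standard labeling} of a thin forest poset of size $n$ numbers
its elements from $1$ to $n$ in the order of their first visit in a
depth-first traversal which, among siblings, keeps one with the largest
subtree for the end. As in~\cite{Gir16}, thin forest posets are always
standardly labeled, so that their underlying set is $[n]$. The
\emph{dual} $\Qca^\perp$ of such a poset is the set $[n]$ with the
relation
\begin{equation} \label{equ:dual_poset}
    a \prec_{\Qca^\perp} b
    \quad \mbox{if and only if} \quad
    a < b \mbox{ and $a$, $b$ are incomparable in } \Qca.
\end{equation}

\subsubsection{Encoding by subsets}
For $S \subseteq [n]$, let $\Fca_S$ be the set $[n]$ with the relation
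\begin{equation}
    a \prec_{\Fca_S} b
    \quad \mbox{if and only if} \quad
    a < b \mbox{ and } a \in S.
\end{equation}

\begin{Lemma} \label{lem:subsets}
    The standardly labeled thin forest posets of size $n$ are exactly
    the $\Fca_S$, $S \subseteq [n]$, and
    $\Fca_S^\perp = \Fca_{[n] \setminus S}$. In particular, $^\perp$ is
    an involution on thin forest posets, and two distinct elements are
    comparable in exactly one of $\Qca$ and $\Qca^\perp$.
\end{Lemma}
\begin{proof}
    Let $\Qca$ be a thin forest poset and $S$ be the set of its elements
    having a child. Two siblings cannot both lie in $S$, since together
    with one child each they would form the forbidden subposet. Hence,
    any $a \in S$ is visited last among its siblings, and the same holds
    for each of its ancestors. The elements visited after $a$ are thus
    exactly its descendants. This means that $\Qca = \Fca_S$.
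    \smallskip

    Conversely, let $S \subseteq [n]$. The relation $\prec_{\Fca_S}$ is
    transitive, and all nonmaximal elements belong to the chain $S$.
    Hence, $\Fca_S$ is a thin forest poset. Cut the word
    $1 \, 2 \dots n$ after each element of $S$. The first block lists
    the roots, and the block following $a \in S$ lists the children of
    $a$. Only the last element of a block can have children, so the
    labeling is standard. Finally, $a < b$ are incomparable in $\Fca_S$
    exactly when $a \notin S$, which gives the formula for the dual.
\end{proof}
\medskip

Lemma~\ref{lem:subsets} is a nonrecursive form of the description given
in~\cite[Section~4.1]{Gir16}. It is also classical in graph theory: the
comparability graphs of the $\Fca_S$ are the threshold graphs of
Chv\'atal and Hammer~\cite{CH77}, the set $S$ records their construction
by dominating and isolated vertices, and $^\perp$ is graph
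complementation (see~\cite{MP95}).

\subsection{Operads from posets}

\subsubsection{Presentation}
Let $\Qca$ be a poset of size $n$ and $\Free(\Gen)$ be the free operad
on the binary generators $\Gen := \{\Op_a : a \in \Qca\}$. Its component
of arity $3$ has for basis the $2 n^2$ trees $\Op_a \circ_i \Op_b$, where
$a, b \in \Qca$ and $i \in [2]$. The operad $\As(\Qca)$ is the quotient
of $\Free(\Gen)$ by the ideal generated by the space $\Rel_\Qca$ spanned
by the \emph{defining relations}
\begin{equation} \label{equ:relations}
    \Op_a \circ_1 \Op_b - \Op_u \circ_2 \Op_u
    \qquad \mbox{and} \qquad
    \Op_u \circ_1 \Op_u - \Op_a \circ_2 \Op_b,
\end{equation}
where $a$ and $b$ are comparable and $u := a \Min_\Qca b$.
\medskip

When $a$ and $b$ are comparable, we say that the tree
$\Op_a \circ_i \Op_b$ has \emph{type} $i$ and \emph{minimum}
$a \Min_\Qca b$. Thus, every defining relation is a tree of type $1$
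minus a tree of type $2$ with the same minimum.

\begin{Lemma} \label{lem:dimension}
    Let $\Qca$ be a poset of size $n$ with $p$ ordered pairs of distinct
    comparable elements. Then, $\dim \Rel_\Qca = n + 2 p$.
\end{Lemma}
\begin{proof}
    Each of the $2 p$ relations~\eqref{equ:relations} with $a \ne b$
    involves a tree, $\Op_a \circ_1 \Op_b$ or $\Op_a \circ_2 \Op_b$,
    found in no other one. The remaining relations are the $n$ elements
    $\Op_a \circ_1 \Op_a - \Op_a \circ_2 \Op_a$, which have disjoint
    supports. All these are therefore linearly independent.
\end{proof}
\medskip

This count is Proposition~2.2.1 of~\cite{Gir16}.

\subsubsection{Koszul dual}
Let $\GenDual := \{\OpDual_a : a \in \Qca\}$ be a second set of binary
generators. We pair $\Free(\GenDual)(3)$ with $\Free(\Gen)(3)$ by the
nondegenerate bilinear form
\begin{equation} \label{equ:pairing}
    \left\langle \OpDual_a \circ_i \OpDual_b, \,
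        \Op_c \circ_j \Op_d \right\rangle :=
    \begin{cases}
        (-1)^{i - 1} & \mbox{if } (a, b, i) = (c, d, j), \\
        0 & \mbox{otherwise}.
    \end{cases}
\end{equation}
By definition, the \emph{Koszul dual} $\As(\Qca)^!$ is the quotient of
$\Free(\GenDual)$ by the ideal generated by the annihilator
$\Ann(\Rel_\Qca)$ of $\Rel_\Qca$ for this form.
\medskip

\section{Koszul duality from chains and antichains} \label{sec:duality}
In this section, $\Qca$ is a thin forest poset of size $n$. We prove one
identity on the coefficients of Giraudo's map and derive the theorem
from it.

\subsection{The coefficients}
For $b, c \in [n]$, let
\begin{equation} \label{equ:coefficients}
    m(b, c) := \# \left(I_{\Qca^\perp}(b) \cap I_\Qca(c)\right).
\end{equation}

\begin{Lemma} \label{lem:product}
    Let $b$, $b'$ be comparable in $\Qca^\perp$ and $c$, $c'$ be
    comparable in $\Qca$. Then,
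    \begin{equation}
        m(b, c) \, m(b', c') =
        m\left(b \Min_{\Qca^\perp} b', \, c \Min_\Qca c'\right).
    \end{equation}
\end{Lemma}
\begin{proof}
    Set $X := I_{\Qca^\perp}(b) \cap I_\Qca(c)$ and
    $X' := I_{\Qca^\perp}(b') \cap I_\Qca(c')$. All elements of
    $X \cup X'$ lie below the larger of $c$ and $c'$ in the forest poset
    $\Qca$, so they form a chain of $\Qca$. In the same way, they form a
    chain of the forest poset $\Qca^\perp$, that is, an antichain of
    $\Qca$. Therefore, $X \cup X'$ has at most one element, whence
    $\# X \cdot \# X' = \# (X \cap X')$. It remains to notice that
    $X \cap X' = I_{\Qca^\perp}(b \Min_{\Qca^\perp} b') \cap
    I_\Qca(c \Min_\Qca c')$.
\end{proof}

\subsection{The isomorphism}

\subsubsection{Statement and proof}

\begin{Theorem}[Giraudo] \label{thm:main}
    Let $\Qca$ be a thin forest poset. Then, $\Qca^\perp$ is a thin
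    forest poset, and there is a unique operad isomorphism
    $\phi : \As(\Qca^\perp) \to \As(\Qca)^!$ satisfying, for all
    $b \in \Qca^\perp$,
    \begin{equation} \label{equ:map}
        \phi(\Op_b) =
        \sum_{a \Ord_{\Qca^\perp} b} \;
        \sum_{a \Ord_\Qca c} \OpDual_c,
    \end{equation}
    where the outer sum is over $a$ and the inner sum is over $c$.
\end{Theorem}
\begin{proof}
    The first assertion is part of Lemma~\ref{lem:subsets}, and
    uniqueness holds because the $\Op_b$ generate $\As(\Qca^\perp)$.
    Formula~\eqref{equ:map} defines a morphism of free operads
    $\Phi : \Free(\Gen) \to \Free(\GenDual)$ with
    $\Phi(\Op_b) = \sum_c m(b, c) \, \OpDual_c$. Since both orders are
    contained in the usual order of $[n]$, the double sum expresses the
    matrix $m$ as a product of two unitriangular matrices. Hence, $\Phi$
    is an isomorphism, and it is enough to show that
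    $\Phi(\Rel_{\Qca^\perp}) = \Ann(\Rel_\Qca)$.
    \smallskip

    Let $\Sfr_1 - \Sfr_2$ be a defining relation of $\As(\Qca^\perp)$
    and $\Tfr_1 - \Tfr_2$ be one of $\As(\Qca)$. Here, $\Sfr_i$ has type
    $i$ and minimum $u$ in $\Qca^\perp$, and $\Tfr_i$ has type $i$ and
    minimum $v$ in $\Qca$, where $u$ and $v$ do not depend on $i$.
    Writing $\Sfr_i = \Op_b \circ_i \Op_{b'}$ and
    $\Tfr_i = \Op_c \circ_i \Op_{c'}$, we get from~\eqref{equ:pairing}
    and Lemma~\ref{lem:product} that
    \begin{equation}
        \langle \Phi(\Sfr_i), \Tfr_i \rangle
        = (-1)^{i - 1} \, m(b, c) \, m(b', c')
        = (-1)^{i - 1} \, m(u, v).
    \end{equation}
    Moreover, $\langle \Phi(\Sfr_i), \Tfr_j \rangle = 0$ for $i \ne j$.
    Therefore,
    \begin{equation}
        \langle \Phi(\Sfr_1 - \Sfr_2), \, \Tfr_1 - \Tfr_2 \rangle
        = m(u, v) - m(u, v) = 0,
    \end{equation}
    so that $\Phi(\Rel_{\Qca^\perp}) \subseteq \Ann(\Rel_\Qca)$.
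    \smallskip

    Finally, each of the $n (n - 1)$ ordered pairs of distinct elements
    is comparable in exactly one of $\Qca$ and $\Qca^\perp$. By
    Lemma~\ref{lem:dimension},
    \begin{equation}
        \dim \Rel_{\Qca^\perp} + \dim \Rel_\Qca
        = 2 n + 2 n (n - 1) = 2 n^2 = \dim \Free(\Gen)(3).
    \end{equation}
    The inclusion is thus an equality.
\end{proof}
\medskip

The map~\eqref{equ:map} is the one of~\cite[Theorem~4.2.2]{Gir16}, in
the expanded form given there after the proof.

\subsubsection{Example}
Take $n = 6$ and $\Qca := \Fca_{\{3, 5\}}$. With roots drawn at the top,
we have
\begin{equation}
    \Qca =
    \begin{tikzpicture}[baseline=(current bounding box.center),scale=.5]
        \node[Vertex](1)at(0,0){$1$};
        \node[Vertex](2)at(1,0){$2$};
        \node[Vertex](3)at(2.5,0){$3$};
        \node[Vertex](4)at(1.9,-1){$4$};
        \node[Vertex](5)at(3.1,-1){$5$};
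        \node[Vertex](6)at(3.1,-2){$6$};
        \draw(3)--(4); \draw(3)--(5); \draw(5)--(6);
    \end{tikzpicture}\,,
    \qquad
    \Qca^\perp =
    \begin{tikzpicture}[baseline=(current bounding box.center),scale=.5]
        \node[Vertex](1)at(0,0){$1$};
        \node[Vertex](2)at(0,-1){$2$};
        \node[Vertex](3)at(-.8,-2){$3$};
        \node[Vertex](4)at(.8,-2){$4$};
        \node[Vertex](5)at(.2,-3){$5$};
        \node[Vertex](6)at(1.4,-3){$6$};
        \draw(1)--(2); \draw(2)--(3); \draw(2)--(4);
        \draw(4)--(5); \draw(4)--(6);
    \end{tikzpicture}\,,
    \qquad
    m =
    \begin{pmatrix}
        1 & 0 & 0 & 0 & 0 & 0 \\
        1 & 1 & 0 & 0 & 0 & 0 \\
        1 & 1 & 1 & 1 & 1 & 1 \\
        1 & 1 & 0 & 1 & 0 & 0 \\
        1 & 1 & 0 & 1 & 1 & 1 \\
        1 & 1 & 0 & 1 & 0 & 1
    \end{pmatrix}.
\end{equation}
The rows of $m$ describe $\As(\Qca^\perp) \to \As(\Qca)^!$. For instance,
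$\phi(\Op_4) = \OpDual_1 + \OpDual_2 + \OpDual_4$.
By~\eqref{equ:coefficients}, exchanging $\Qca$ and $\Qca^\perp$
transposes $m$, so its columns describe
$\As(\Qca) \to \As(\Qca^\perp)^!$. We recover in this way both examples
at the end of~\cite[Section~4.2]{Gir16}.
\medskip

\section*{Conclusion and remaining questions}
The two halves of the duality between $\As(\Qca)$ and $\As(\Qca^\perp)$
have separate causes. The relations are orthogonal because $\Qca$ and
$\Qca^\perp$ are forest posets in which no two distinct elements are
comparable twice. Their dimensions are complementary because any two
distinct elements are comparable once.
\medskip

Our argument deals with the map~\eqref{equ:map} only. It does not decide
whether $\As(\Qca)^!$ can be isomorphic, through some other map, to the
operad of a poset when $\Qca$ is not a thin forest poset.
\medskip

\end{document}
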